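\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\hat}{\widehat}

\title{Wave selection and global dynamics at the first instability of a non-reciprocal aggregation--diffusion system on the torus}
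\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first instability of a two-species aggregation--diffusion system with antisymmetric cross-interactions is analysed on the circle, with no symmetry imposed on the solutions. Gess and Nikolaev constructed a branch of standing waves and determined its stability among even functions. Here it is shown that travelling waves bifurcate at the same point, and that two explicit coefficients decide which wave, if any, is stable under all perturbations. For identical species the phase diagram is determined over the whole parameter range; the standing wave turns out to be unstable whenever the coupling is weak. A sharp lower bound for the Fisher information in terms of Fourier coefficients is then proved, and it is used to make the description global for a class of self-interaction kernels and arbitrary cross-interactions. Every solution converges to the homogeneous state up to and including the linear threshold, and just beyond it an open dense set of initial data is attracted by the selected wave. The class is defined by a bound $7/16$ on the relative size of the second harmonic. This constant is shown to be optimal when the number of species is arbitrary, and the value $1/2$ known from the gradient theory is shown to fail already for two species.
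\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the long-time dynamics of the system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu_1=\sigma_1\partial_x^2u_1+\partial_x\bigl(u_1\,\partial_x(\alpha W_1*u_1+\gamma W*u_2)\bigr),\\
\partial_tu_2=\sigma_2\partial_x^2u_2+\partial_x\bigl(u_2\,\partial_x(\alpha W_2*u_2-\gamma W*u_1)\bigr)
\end{cases}
\end{equation}
for two probability densities on $\T=\R/2\pi\Z$. The constants $\sigma_1,\sigma_2,\gamma$ are positive, the kernels are even and of bounded variation, and $\alpha\ge0$ is the bifurcation parameter. One species pursues while the other evades, and the system is not a gradient flow.

Gess and Nikolaev \cite{GN26} proved, under explicit spectral conditions, that the homogeneous state loses stability at a value $\alpha_*$ through a Hopf bifurcation. They computed the cubic coefficient $\Lambda$ and showed that the periodic orbit is stable if $\Re\Lambda>0$ \cite[Theorem~6.2]{GN26}. Their analysis takes place among even functions, where the critical eigenvalues are simple. The orbit is therefore a standing wave, and its stability refers to small even perturbations.

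The equation does not single out even functions: it commutes with every translation and reflection. This leaves two questions. Which oscillation is stable when all perturbations are allowed? And does it attract solutions that start far from equilibrium? We answer the first for general kernels, away from three explicit degeneracies, and the second for a class of kernels whose main constant is optimal in a sense made precise below.

\subsection{Related literature}

Stationary bifurcations in the gradient case were studied in \cite{CGPS20} for one species and in \cite{CS26} for two. The global attractor of the scalar Kuramoto equation is described in \cite{GPP12}. For scalar kernels with several modes, Mun and Rosenzweig \cite{MR26a,MR26b} used the Lebedev--Milin inequality to show that the uniform state minimises the free energy up to the linear threshold, provided the $m$-th attractive harmonic is at most $1/m$ times the first. Under this condition they obtain uniqueness of stationary states up to half the threshold, and they tentatively conjecture it for the full range. The free energy is of no direct use for \eqref{eq:system}. What survives is the observation of \cite[Proposition~3.1]{GN26} that the cross-interactions cancel in the entropy balance, which gives global convergence for small $\alpha$.

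Travelling and oscillating phases of non-reciprocal models are well documented in physics \cite{FHLV21,YBM20}. That a Hopf bifurcation with $O(2)$ symmetry produces competing travelling and standing waves, and the form of the criterion deciding between them, are classical \cite{GSS88,vGM86}. Crawford \cite{Cra94} carried out this analysis for oscillators with a symmetric frequency distribution, and Arjun, Patra and Anil Kumar \cite{APK26} use the same normal form to interpret simulations of a non-reciprocal McKean--Vlasov equation. Our local theory is an instance of this framework. The new points are the coefficients and the phase diagram for \eqref{eq:system}, the Fisher information inequality, and the global results.

\subsection{Main contribution}

We compute two real numbers $A$ and $B$, given in \eqref{eq:ab}, whose sum is a positive multiple of $\Re\Lambda$. Assume that $A$, $A+B$ and $A-B$ are nonzero. Under the hypotheses of \cite[Theorem~6.2]{GN26}, Theorem~\ref{thm:local} describes all dynamics near the bifurcation in the full phase space. Besides the standing wave there is a pair of travelling waves, and
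\[
\text{travelling waves are stable}\iff B>A>0,\qquad
\text{standing waves are stable}\iff A>|B|.
\]
Every solution that stays near the homogeneous state converges to that state or to one of these waves.

For identical species we determine the relevant signs for all parameters (Proposition~\ref{prop:diagram}). Two conclusions differ from those in the even class. First, the standing wave is always unstable for small $\gamma$; in the Kuramoto model it is unstable for $\gamma<2\sqrt2$ and stable for $\gamma>2\sqrt2$. Second, at the threshold $\gamma^*$ where \cite{GN26} finds that the standing wave turns supercritical, no stable oscillation appears yet. One appears only at a strictly larger value $\gamma_0$, and it travels.

The global theory rests on the inequality
\begin{equation}\label{eq:intro}
\int_\T\frac{(\rho')^2}{\rho}\,\frac{dx}{2\pi}\ \ge\ 2|c_1|^2+\frac72|c_2|^2+\sum_{k\ge3}k|c_k|^2
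\end{equation}
for a density $\rho$ of mean one with Fourier coefficients $c_k$ (Theorem~\ref{thm:fisher}). The constants $2$ and $7/2$ are sharp. Suppose that the uncoupled species have a common threshold, and that their attractive harmonics are multiples of the critical one, of relative size at most $7/16$ for the second and $1/(2m)$ for the $m$-th, $m\ge3$. Then, for any cross-interaction, \emph{every} solution converges to the homogeneous state when $\alpha\le\alpha_*$ (Theorem~\ref{thm:decay}). For $\alpha$ slightly larger every solution converges to that state or to a wave, and an open dense set of data converges to the stable wave (Theorem~\ref{thm:global}).

One might hope to replace $7/16$ by the value $1/2$ of the gradient theory. This is false. Theorem~\ref{thm:decay} holds for any number of species, and with three species it fails for every constant above $7/16$. With two species it fails at $15/32$ (Proposition~\ref{prop:sharp}). We do not determine the exact two-species constant between these values, and we do not claim that the constants $1/(2m)$ are optimal.

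\subsection{Organization of the paper}

Section~\ref{sec:setting} introduces the phase space. Section~\ref{sec:stability} proves \eqref{eq:intro} and global stability. Section~\ref{sec:local} treats the dynamics on the centre manifold, and Section~\ref{sec:criticality} evaluates $A$ and $B$. The two main theorems are stated and proved in Section~\ref{sec:exchange} and applied in Section~\ref{sec:application}. The appendix contains the sign analysis of a cubic polynomial.

\section{Setting}\label{sec:setting}

As in \cite{GN26}, let $\bar u=1/(2\pi)$ and $\hat W(k)=\int_\T W(x)\cos(kx)\,dx$. We write $\langle f\rangle$ for the mean of $f$ over $\T$, primes for derivatives in $x$, and
\[
u_j=\bar u\rho_j,\qquad \rho_j=1+v_j,\qquad c(k)=\bigl(\langle\rho_je^{-ikx}\rangle\bigr)_{j}.
\]
Products of vectors are taken componentwise. Put $\sigma=\operatorname{diag}(\sigma_j)$ and
\[
M(k)=\begin{pmatrix}\sigma_1+\bar u\alpha\hat W_1(k)&\bar u\gamma\hat W(k)\\-\bar u\gamma\hat W(k)&\sigma_2+\bar u\alpha\hat W_2(k)\end{pmatrix}.
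\]
Then \eqref{eq:system} reads $\partial_t\rho=\sigma\rho''+(\rho\phi')'$, where the potential $\phi$ has Fourier coefficients $\hat\phi(k)=(M(k)-\sigma)c(k)$. Equivalently,
\begin{equation}\label{eq:fourier}
\dot c(k)=-k^2M(k)c(k)-k\sum_{l\ne0,k}l\,\hat\phi(l)\,c(k-l).
\end{equation}
The derivatives of the kernels are finite measures. Hence $M(k)\to\sigma$ as $k\to\infty$, and
\begin{equation}\label{eq:phi}
\|\phi'\|_\infty\le C\|\rho\|_\infty,\qquad\|\phi''\|_2\le C\|\rho'\|_2.
\end{equation}

Let $X$ be the space of all $v$ with components in $H^1(\T)$ of mean zero, and let $\cP\subset X$ be the open set on which all $\rho_j$ are positive. By \eqref{eq:phi} the nonlinearity is a bounded quadratic map from $X$ to $L^2$. Standard semilinear theory \cite[Chapter~3]{Hen81} gives a local semiflow $\Phi_t$ on $X$, smooth in $(v,\alpha)$, which regularises into $H^2$ and continues as long as the $X$-norm stays bounded. By the strong maximum principle, $\Phi_t$ maps $\overline\cP$ into $\cP$ for $t>0$.

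A \emph{wave} is a non-constant time-periodic solution, considered together with its translates in $x$ and $t$. It is \emph{stable} if the compact set of these translates is asymptotically stable in $X$. It is \emph{unstable} if its linearised period map has an eigenvalue of modulus greater than one. A solution $v$ \emph{converges to the wave} if $\|v(t)-\tilde v(t)\|_X\to0$ for one particular translate $\tilde v$.

\begin{assumption}[Oscillatory instability]\label{ass:hopf}
There are $\alpha_*>0$ and $k^*\ge1$ such that, at $\alpha=\alpha_*$, one has $\tr M(k^*)=0$, $\tr M(k)>0$ for the other $k\ge1$, and $\det M(k)>0$ for all $k\ge1$.
\end{assumption}

The hypotheses of \cite[Theorem~6.2]{GN26} imply this assumption, and $\alpha_*$ is then the first point of instability, denoted there by $\alpha_+$; see \cite[Lemma~6.1]{GN26}.

\section{Global stability of the homogeneous state}\label{sec:stability}

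In this section we prove \eqref{eq:intro} and deduce that the entropy decreases all the way up to the linear threshold.

\subsection{A sharp bound for the Fisher information}

For $\rho\ge0$ with $\langle\rho\rangle=1$ and $\sqrt\rho\in H^1(\T)$, let $I(\rho)=4\langle|(\sqrt\rho)'|^2\rangle$ and $c_k=\langle\rho e^{-ikx}\rangle$.

\begin{theorem}\label{thm:fisher}
For every such $\rho$,
\begin{equation}\label{eq:fisher}
I(\rho)\ge2|c_1|^2+\tfrac72|c_2|^2+\sum_{k\ge3}k|c_k|^2,
\end{equation}
with equality only for $\rho\equiv1$. Moreover,
\begin{equation}\label{eq:trace}
\sum_{k\ge1}k|c_k|^2\le0.79\,I(\rho).
\end{equation}
\end{theorem}

\begin{remark}
For $\rho=1+2r\cos x+\frac43r^2\cos2x$ one finds $I=2|c_1|^2+\frac72|c_2|^2+O(r^6)$, so neither $2$ nor $7/2$ can be increased. The Poisson kernels satisfy $I=2\sum_{k\ge1}k|c_k|^2$, so the linear growth of the weights is also optimal.
\end{remark}

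\begin{proof}[Proof of Theorem~\ref{thm:fisher}]
\emph{Step 1: A quartic form.} Let $f_j=f_{-j}$ be the modulus of the $j$-th Fourier coefficient of $\sqrt\rho$, and set
\[
U_k=\sum_{j\in\Z}f_jf_{k-j},\qquad T_k=\sum_{j\in\Z}\bigl(j^2+(k-j)^2\bigr)f_j^2f_{k-j}^2,\qquad Z_k=\sum_{j\in\Z}\frac1{j^2+(k-j)^2}.
\]
Then $|c_k|\le U_k$. Since $\sum f_j^2=1$ and $I=4\sum j^2f_j^2$,
\[
\tfrac12I=T_0+2\sum_{k\ge1}T_k.
\]
The partial fraction expansions of $\tanh$ and $\coth$ give $kZ_k=\pi\tanh(\pi k/2)$ for odd $k$ and $kZ_k=\pi\coth(\pi k/2)$ for even $k$. In particular
\[
Z_1<2.882,\qquad Z_2<1.577,\qquad kZ_k<3.142\quad(k\ge3).
\]
By Cauchy--Schwarz, $U_k^2\le Z_kT_k$, and $kZ_k<3.16$ for all $k\ge1$. This proves \eqref{eq:trace}, which is the usual trace estimate for $\sqrt{\rho(x)\rho(y)}$ on the diagonal. For \eqref{eq:fisher} the modes $0,1,2$ must be treated together.

\emph{Step 2: The low modes.} For $l=1,2$ put
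\[
R_l=\sum_{j\ge1}f_jf_{j+l},\qquad\Theta_l=\sum_{j\ge1}\bigl(j^2+(j+l)^2\bigr)f_j^2f_{j+l}^2.
\]
Then $U_1=2f_0f_1+2R_1$ and $U_2=2f_0f_2+f_1^2+2R_2$, while
\[
T_0=4\sum_{j\ge1}j^2f_j^4,\qquad2T_1=4f_0^2f_1^2+4\Theta_1,\qquad2T_2=16f_0^2f_2^2+4f_1^4+4\Theta_2.
\]
With $\Xi=3f_0f_2-\frac52f_1^2+\frac75R_2$, expansion of the squares gives the identity
\begin{align*}
T_0+2T_1+2T_2-U_1^2-\tfrac74U_2^2
={}&\Xi^2+4\sum_{j\ge2}j^2f_j^4+4(\Theta_1-R_1^2)+\bigl(4\Theta_2-\tfrac{224}{25}R_2^2\bigr)\\
&-\sum_{m\ge3}f_0f_m\bigl(8f_1f_{m-1}+\tfrac{112}5f_2f_{m-2}\bigr).
\end{align*}
By Cauchy--Schwarz, $R_1^2\le\frac12(Z_1-2)\Theta_1\le0.441\,\Theta_1$ and $R_2^2\le\frac12(Z_2-1)\Theta_2\le0.289\,\Theta_2$. So the bracket containing $\Theta_2$ is nonnegative, and $4(\Theta_1-R_1^2)\ge2.2\,\Theta_1\ge11f_1^2f_2^2$. Therefore
\begin{equation}\label{eq:low}
\tfrac12I-U_1^2-\tfrac74U_2^2\ge\Xi^2+4\sum_{j\ge2}j^2f_j^4+\sum_{m\ge3}F_m,
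\end{equation}
where
\[
F_m=2T_m-f_0f_m\bigl(8f_1f_{m-1}+\tfrac{112}5f_2f_{m-2}\bigr)+11\,\delta_{m3}f_1^2f_2^2.
\]

\emph{Step 3: The high modes.} We claim that $F_m\ge\frac m2U_m^2$. Fix $m\ge3$. Let $Y_j=f_jf_{m-j}$ for integers $j<m/2$, and $Y_{m/2}=\frac12f_{m/2}^2$ if $m$ is even. Then $U_m=2\sum Y_j$ and $2T_m=\sum d_jY_j^2$, with $d_j=4(j^2+(m-j)^2)$ for $j<m/2$ and $d_{m/2}=4m^2$. Note that $\sum1/d_j=Z_m/8$. For $m=3$ we now increase $d_1$ from $20$ to $31$. In all cases
\[
F_m=\sum_jd_jY_j^2-2Y_0(e_1Y_1+e_2Y_2),
\]
with the following values; for $m=3$ the terms with index $2$ are absent.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$m$&$d_0$&$d_1$&$d_2$&$e_1$&$e_2$\\\midrule
$3$&$36$&$31$&--&$15.2$&--\\
$4$&$64$&$40$&$64$&$4$&$22.4$\\
$\ge5$&$4m^2$&$\ge68$&$\ge52$&$4$&$11.2$\\\bottomrule
\end{tabular}
\end{center}
Completing the squares in $Y_1,Y_2$ and applying Cauchy--Schwarz gives $(\sum Y_j)^2\le G_mF_m$, where
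\[
G_m=\sum_{j\ne0}\frac1{d_j}+\frac{(1+e_1/d_1+e_2/d_2)^2}{d_0-e_1^2/d_1-e_2^2/d_2}
\]
and the last denominator is positive. From the table,
\[
G_3<0.0855+0.0779<\tfrac16,\qquad G_4<0.0826+0.0378<\tfrac18.
\]
For $m\ge5$ the last fraction is at most $1.67/d_0$, so $2mG_m\le mZ_m/4+0.67/(2m)<0.86$. Thus $2mG_m<1$ for all $m\ge3$, which proves the claim.

Together with \eqref{eq:low} this gives \eqref{eq:fisher}. Equality forces $f_j=0$ for $j\ge2$ and $\Xi=0$, hence $f_1=0$.
\end{proof}

\subsection{Decay of the entropy}

The argument works for any number $n\ge1$ of species. Consider
\begin{equation}\label{eq:nspecies}
\partial_tu_j=\sigma_ju_j''+\Bigl(u_j\Bigl(\alpha W_j*u_j+\sum_{l=1}^nW_{jl}*u_l\Bigr)'\Bigr)',\qquad W_{jl}=-W_{lj},
\end{equation}
with even kernels of bounded variation. The notation of Section~\ref{sec:setting} carries over, and \eqref{eq:system} is the case $n=2$. Let $\cH=\sum_j\langle\rho_j\log\rho_j\rangle$.

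\begin{assumption}[Dominant mode]\label{ass:dominant}
There are $\alpha_*>0$ and $k^*\ge1$ such that, for each $j$, the numbers $\iota_j(k)=-\alpha_*\bar u\hat W_j(k)/\sigma_j$ satisfy
\[
\iota_j(k^*)=1,\qquad\iota_j(2k^*)\le\frac7{16},\qquad\iota_j(mk^*)\le\frac1{2m}\ \ (m\ge3),\qquad\iota_j(k)\le0\ \text{ if }k^*\nmid k.
\]
\end{assumption}

Nothing is required of the cross-interactions, and repulsive modes may be arbitrarily strong. For $\alpha>\alpha_*$ the trace of $M(k^*)$ is negative and the homogeneous state is linearly unstable. The range of $\alpha$ in part (b) below is therefore optimal.

\begin{theorem}\label{thm:decay}
Let Assumption~\ref{ass:dominant} hold, and consider solutions of \eqref{eq:nspecies} starting in $\overline\cP$.
\begin{enumerate}[(a)]
\item For $0\le\alpha\le\frac65\alpha_*$ they are global. There is a compact set $\mathcal K\subset\overline\cP$, independent of $\alpha$, which contains each of them for all large times.
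\item For $0\le\alpha\le\alpha_*$ they converge to $0$ in $X$, and
\[
\cH(t)\le\exp\bigl(-2\min_j\sigma_j\,(1-\alpha/\alpha_*)\,t\bigr)\,\cH(0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: Entropy balance.} We have $\dot\cH=-\sum_j\bigl(\sigma_jI(\rho_j)+\langle\rho_j'\phi_j'\rangle\bigr)$. As in \cite{GN26}, the cross terms cancel because the kernels are even and $W_{jl}=-W_{lj}$. Hence
\begin{equation}\label{eq:balance}
\dot\cH=-\sum_j\sigma_j\Bigl(I(\rho_j)-\frac\alpha{\alpha_*}Q_j\Bigr),\qquad Q_j=2\sum_{k\ge1}k^2\iota_j(k)|c_j(k)|^2.
\end{equation}
Define $\tilde\rho_j$ by $\tilde\rho_j(k^*x)=\frac1{k^*}\sum_{l=1}^{k^*}\rho_j(x+2\pi l/k^*)$. Its Fourier coefficients are $c_j(mk^*)$, and $(k^*)^2I(\tilde\rho_j)\le I(\rho_j)$ by convexity of $I$. Applying \eqref{eq:fisher} and \eqref{eq:trace} to $\tilde\rho_j$, and using $|c_j(k)|\le1$, we get
\begin{equation}\label{eq:Q}
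Q_j\le I(\rho_j),\qquad Q_j\le0.79\,I(\rho_j)+3(k^*)^2.
\end{equation}
Equality in the first bound forces $\tilde\rho_j\equiv1$, then $I(\rho_j)=Q_j\le0$, and so $\rho_j\equiv1$. We shall also use the logarithmic Sobolev inequality $2\langle\rho\log\rho\rangle\le I(\rho)$ on the circle \cite{EY87}.

\emph{Step 2: Absorbing set.} Since $\frac65\cdot0.79<1$, we have $\dot\cH\le-c\sum_jI(\rho_j)+C$ with $c>0$, uniformly for $\alpha\le\frac65\alpha_*$. So $\cH$ and $\int_t^{t+1}\sum_jI(\rho_j)$ remain bounded, for large $t$ by a constant independent of the solution. As $\|\rho_j\|_\infty\le1+2\pi I(\rho_j)^{1/2}$, the same is true of $\int_t^{t+1}\|\rho\|_\infty^2$. Testing the equation with $\rho$ and $-\rho''$ and using \eqref{eq:phi} gives
\[
\frac d{dt}\|\rho\|_2^2+\min_j\sigma_j\,\|\rho'\|_2^2\le C\|\rho\|_\infty^2\|\rho\|_2^2,\qquad
\frac d{dt}\|\rho'\|_2^2\le C\|\rho\|_\infty^2\|\rho'\|_2^2.
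\]
Gronwall's lemma yields global existence. The uniform Gronwall lemma \cite[Lemma~III.1.1]{Tem97}, applied to these two inequalities in turn, bounds $\|v(t)\|_X$ for large $t$ by a constant independent of the solution and of $\alpha$. Variation of constants over a unit time interval turns this into a bound in $H^{3/2}$, which proves (a).

\emph{Step 3: Convergence.} For $\alpha\le\alpha_*$, \eqref{eq:balance} and \eqref{eq:Q} give $\dot\cH\le-(1-\alpha/\alpha_*)\sum_j\sigma_jI(\rho_j)$, and the entropy bound follows. On the $\omega$-limit set of a solution, which is compact and invariant, $\cH$ is constant. By the equality case in Step~1 this set is $\{0\}$, also when $\alpha=\alpha_*$.
\end{proof}

\section{Local bifurcation theory without symmetry constraints}\label{sec:local}

We return to two species and let Assumption~\ref{ass:hopf} hold. The aim is to find the equation on the centre manifold and to determine the limit of each of its small solutions. At $\alpha=\alpha_*$ write
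\[
M(k^*)=\begin{pmatrix}-S&\Gamma\\-\Gamma&S\end{pmatrix},\qquad\omega_0=\sqrt{\Gamma^2-S^2}>0,\qquad M_2=M(2k^*),
\]
and put
\[
q=\Bigl(1,\frac{S-i\omega_0}\Gamma\Bigr)^{\!\top},\qquad\theta_1=\frac12-\frac{iS}{2\omega_0},\qquad\theta_2=\overline{\theta_1}.
\]
Then $M(k^*)q=-i\omega_0q$ and $|q_j|=1$. The vector $\ell=(\theta_j\bar q_j)_j$ satisfies $\ell^\top q=1$ and $\ell^\top\bar q=0$. The eigenvalues of $M_2$ have positive real part, so we may define
\begin{equation}\label{eq:hg}
h=(i\omega_0+2M_2)^{-1}(\sigma+i\omega_0)q^2,\qquad g=M_2^{-1}(\sigma_1,\sigma_2)^\top,
\end{equation}
and
\begin{equation}\label{eq:ab}
\begin{aligned}
a&=\sum_{j=1}^2\theta_j\bigl[\sigma_j+i\omega_0-(\sigma_j+2i\omega_0)\,\bar q_j^{\,2}h_j\bigr],&A&=\Re a,\\
b&=\sum_{j=1}^2\theta_j\bigl[2\sigma_j-(\sigma_j-i\omega_0)g_j\bigr],&B&=\Re b.
\end{aligned}
\end{equation}
Finally let $\mu=-\frac12\tr M(k^*)=\frac12(\sigma_1+\sigma_2)(\alpha/\alpha_*-1)$, now for variable $\alpha$.

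\subsection{The reduced equation}

At $\alpha_*$ the critical eigenspace is the four-dimensional real space of the modes $\pm k^*$. Since $M(k)\to\sigma$, the remaining spectrum lies in a half-plane $\{\Re\lambda\le-\nu_0\}$ with $\nu_0>0$. We use the equivariant centre manifold theorem in the following form \cite[Chapter~6]{Hen81}, \cite[Chapter~2]{HI11}. After the nonlinearity is cut off outside a fixed ball of $X$, there is for small $\mu$ an invariant graph $\cM_\alpha$ over $c(k^*)\in\C^2$. It passes through $0$, is of class $C^6$ jointly with $\alpha$, and is preserved by translations and reflections. For every solution $v$ there is a solution $\tilde v$ on $\cM_\alpha$ with
\begin{equation}\label{eq:tracking}
\|v(t)-\tilde v(t)\|_X\le Ce^{-\nu t}\operatorname{dist}(v(0),\cM_\alpha),\qquad t\ge0,
\end{equation}
where $C$ and $\nu>0$ do not depend on $\alpha$.

\begin{proposition}\label{prop:normal}
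Near $0$ the manifold $\cM_\alpha$ has coordinates $z\in\C^2$ such that
\[
v=2\Re\bigl(z_1qe^{ik^*x}+z_2qe^{-ik^*x}\bigr)+O(|z|^2+|\mu||z|).
\]
Translations act by $(e^{i\vartheta}z_1,e^{-i\vartheta}z_2)$, and $x\mapsto-x$ exchanges $z_1$ and $z_2$. With time measured in units of $(k^*)^{-2}$,
\begin{equation}\label{eq:normal}
\begin{aligned}
\dot z_1&=z_1\bigl(\lambda-a|z_1|^2-b|z_2|^2\bigr)+\mathcal R_1,\\
\dot z_2&=z_2\bigl(\lambda-a|z_2|^2-b|z_1|^2\bigr)+\mathcal R_2,
\end{aligned}
\end{equation}
where $\Re\lambda=\mu$, $\Im\lambda=\omega_0+O(\mu)$ and $|\mathcal R|+|z||\nabla\mathcal R|\le C|z|^3(|z|^2+|\mu|)$.
\end{proposition}

\begin{remark}
Even functions correspond to $z_1=z_2$, where the cubic coefficient is $a+b$. In the normalisation of \cite{GN26}, $\Re\Lambda=(k^*)^2(A+B)/(2\pi\bar u^2)$. The even problem thus sees only the sum of $A$ and $B$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
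\emph{Step 1: Form of the equation.} Let $q_\alpha=q+O(\mu)$ be an eigenvector of $-M(k^*)$ for the eigenvalue $\lambda$, and write $c(k^*)=z_1q_\alpha+\bar z_2\bar q_\alpha$. The symmetries act as stated. Translation by $\pi/k^*$ sends $z$ to $-z$, so the vector field is odd. The cubic monomials that translations allow in $\dot z_1$ are
\[
z_1|z_1|^2,\quad z_1|z_2|^2,\quad z_1^2z_2,\quad\bar z_2|z_1|^2,\quad\bar z_2|z_2|^2,\quad\bar z_1\bar z_2^2.
\]
The last four oscillate with frequencies $3\omega_0,-\omega_0,-\omega_0,-3\omega_0$. At $\mu=0$ an equivariant cubic change of variables removes them without changing the first two coefficients. It remains to compute these two at $\mu=0$.

\emph{Step 2: The second harmonic.} Abbreviate $c_m=c(mk^*)$ and $\phi_m=\hat\phi(mk^*)$. To the orders needed, \eqref{eq:fourier} reads
\[
\dot c_1=-M(k^*)c_1+\phi_{-1}c_2-2\phi_2c_{-1},\qquad\dot c_2=-4M_2c_2-2\phi_1c_1,
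\]
with $\phi_1=-(\sigma+i\omega_0)qz_1-(\sigma-i\omega_0)\bar q\bar z_2$. No other mode is forced at second order. Since $\dot z_j=i\omega_0z_j$ to first order, the second equation gives $c_2=hz_1^2+gz_1\bar z_2+\bar h\bar z_2^2$, with $h,g$ as in \eqref{eq:hg}.

\emph{Step 3: The cubic terms.} By \eqref{eq:hg}, the coefficients of $z_1|z_1|^2$ and $z_1|z_2|^2$ in $\dot c_1$ are
\begin{align*}
-(\sigma-i\omega_0)\bar qh-2\bar q\,(M_2-\sigma)h&=-(\sigma+i\omega_0)q+(\sigma+2i\omega_0)\bar qh,\\
-(\sigma+i\omega_0)qg-2q\,(M_2-\sigma)g&=-2\sigma q+(\sigma-i\omega_0)qg.
\end{align*}
Applying $\ell^\top$ gives $-a$ and $-b$.
\end{proof}

\subsection{Dynamics on the centre manifold}

The next result concerns the exact equation \eqref{eq:normal}, including the remainder. It is of a classical type \cite{GSS88,vGM86}. We give a proof because we need the convergence of every solution in a neighbourhood that does not shrink with $\mu$.

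\begin{proposition}\label{prop:reduced}
There is $\delta>0$ such that the following holds for $|\mu|\le\delta^2$.
\begin{enumerate}[(i)]
\item If $\mu A>0$, there are two travelling waves, each a function of $\pm k^*x+\Omega t$ only, with
\[
v=2\sqrt{\mu/A}\,\Re\bigl(qe^{i(\pm k^*x+\Omega t)}\bigr)+O(\mu).
\]
If $\mu(A+B)>0$, there is a standing wave, even in $x$, with
\[
v=4\sqrt{\mu/(A+B)}\,\cos(k^*x)\Re\bigl(qe^{i\Omega t}\bigr)+O(\mu).
\]
In both cases $\Omega=(k^*)^2\omega_0+O(\mu)$ in the original time.
\end{enumerate}
Suppose in addition that $A(A+B)(A-B)\ne0$.
\begin{enumerate}[(i),resume]
\item Within $\cM_\alpha$, the travelling waves are stable if $B>A>0$ and the standing wave is stable if $A>|B|$. Otherwise they are unstable.
\item A solution with $|z(t)|^2\le\delta$ for all large $t$ converges to $0$ or to one of these waves.
\item If $A>0$ and $A+B>0$, then $\frac d{dt}|z|^2\le2\mu|z|^2-c|z|^4$ for $|z|^2\le\delta$, with $c>0$.
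\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Quotient by translations.} Put $N=|z|^2$, $D=|z_1|^2-|z_2|^2$ and $w=2z_1z_2$, so that $N^2=D^2+|w|^2$. The Hopf map $z\mapsto(D,w)$ is a submersion from $\C^2\setminus\{0\}$ onto $\R^3\setminus\{0\}$ whose fibres are the translation orbits. The flow descends to
\begin{equation}\label{eq:Dw}
\dot D=2(\mu-AN)D+E_1,\qquad\dot w=\bigl(2\lambda-(a+b)N\bigr)w+E_2,
\end{equation}
with $|E|+N|\nabla E|\le CN^2(N+|\mu|)$. By reflection symmetry $E_1$ is odd in $D$, so $|E_1|\le C|D|N(N+|\mu|)$. For $p=D/N\in[-1,1]$ and $N\le\delta$ we obtain
\begin{equation}\label{eq:pN}
\dot p=Np\bigl[(B-A)(1-p^2)+O(\delta)\bigr],\qquad\dot N=N\bigl[2\mu-N\bigl(K(p)+O(\delta)\bigr)\bigr],
\end{equation}
where $K(p)=2Ap^2+(A+B)(1-p^2)$. This proves (iv).

\emph{Step 2: Standing waves.} The plane $D=0$ is invariant and is the image of the invariant plane $z_1=z_2$. There \eqref{eq:normal} is a planar Hopf bifurcation with cubic coefficient $a+b$. If $A+B\ne0$, then in a fixed neighbourhood of $0$ it has exactly one cycle for $\mu(A+B)>0$ and none otherwise, and there is no other compact invariant set avoiding $0$ \cite[Chapter~3]{Kuz04}. On the cycle $N=2\mu/(A+B)+O(\mu^2)$. Its nontrivial Floquet exponents in \eqref{eq:Dw} are $-2\mu+O(\mu^2)$ within the plane and
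\[
2\mu\,\frac{B-A}{A+B}+O(\mu^2)
\]
in the direction of $D$. This proves (i) and (ii) for the standing wave.

\emph{Step 3: Travelling waves.} Let $\mu A>0$, $e=\operatorname{sgn}\mu$ and $\xi=(\xi_1,\xi_2)=(D,w)/|\mu|$. Near $\xi^0=(\pm1/|A|,0)$,
\[
\dot\xi_1=|\mu|\bigl[2(e-A|\xi|)\xi_1+O(\mu)\bigr],\qquad
\dot\xi_2=2i(\Im\lambda)\xi_2+|\mu|\bigl[(2e-(a+b)|\xi|)\xi_2+O(\mu)\bigr],
\]
with errors estimated in $C^1$. Divide the first right-hand side by $|\mu|$. The limiting system at $\mu=0$ has a nondegenerate zero at $\xi^0$, so there is an equilibrium $\xi^*=\xi^0+O(\mu)$. The corresponding solution of \eqref{eq:normal} moves along a translation orbit at constant speed. This proves (i).

Now let $A\ne B$. Up to an error $|\mu|\,O(|\xi-\xi^0|+|\mu|)$, the Jacobian at $\xi$ is a rotation in $\xi_2$ plus
\[
\operatorname{diag}\bigl(-2\mu,\ \mu(A-B)/A,\ \mu(A-B)/A\bigr).
\]
Let $V$ be the diagonal quadratic form whose coefficients are the signs of these entries. On a ball about $\xi^*$ of radius independent of $\mu$,
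\[
\frac d{dt}V(\xi-\xi^*)\ge c|\mu|\,|\xi-\xi^*|^2.
\]
Hence $\xi^*$ is hyperbolic, it is a sink exactly when all three entries are negative, and every solution remaining in the ball converges to it. This completes (ii).

\emph{Step 4: Arbitrary small solutions.} Let $0<N\le\delta$ for all large $t$. If $\int^\infty N\,dt<\infty$, then $N\to0$ because $\dot N$ is bounded. Otherwise use the time $\tau=\int N\,dt$, which tends to infinity.

Choose $C_1$ so large that, for $1-p^2\ge C_1\delta$, the first bracket in \eqref{eq:pN} has the sign of $B-A$ and modulus at least $\delta$. In that region $|p|$ grows or decays exponentially in $\tau$, unless $p=0$. So either $p\to0$, or $1-p^2\le C_1\delta$ for all large $\tau$. Put $K=A+B$ in the first case and $K=2A$ in the second. For large $\tau$,
\[
\frac{dN}{d\tau}=2\mu-\bigl(K+O(\delta)\bigr)N.
\]
Integrate this linear equation forwards if $K>0$, and backwards from $\tau=\infty$ if $K<0$, using that $N$ is bounded. In both cases $\limsup|N-2\mu/K|\le C\delta|\mu|$. Since $N>0$, either $\mu=0$ and $N\to0$, or $\mu K>0$ and eventually $N=(2\mu/K)(1+O(\delta))$.

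Consider the latter alternative. If $p\to0$, the $\omega$-limit set in the quotient is a compact invariant subset of $\{D=0\}$ avoiding $0$, so it is the cycle of Step~2. If $1-p^2\le C_1\delta$, then $\xi$ stays within $O(\sqrt\delta)$ of $\xi^0$ and tends to $\xi^*$ by Step~3.

The limit in the quotient is hyperbolic, so the convergence is exponential, with asymptotic phase in the case of the cycle. It remains to control the position along the fibre. Near a travelling wave use the coordinate $\arg z_1$ or $\arg z_2$. Its derivative is a $C^1$ function of $(D,w)$ and tends exponentially to a constant. Near the standing wave use $\arg(z_1\bar z_2)$. Its derivative is odd in $D$ and tends exponentially to zero. In either case $z$ converges to a single translate, and (iii) follows.
\end{proof}

\section{Criticality and selection of the waves}\label{sec:criticality}

We now evaluate $A$ and $B$ when $S=0$, which means that the uncoupled species become critical at the same value of $\alpha$. This covers Assumption~\ref{ass:dominant} and the case of identical species. Here $\theta_1=\theta_2=\frac12$ and $q^2=(1,-1)^\top$.

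\subsection{Species with a common threshold}

\begin{lemma}\label{lem:positive}
Let Assumption~\ref{ass:hopf} hold with $S=0$. Let $\Sigma_1,\Sigma_2$ be the diagonal entries of $M_2$ and put $\eta=(h_1,-h_2)$. Then
\begin{equation}\label{eq:ABenergy}
A=\frac12\sum_j\bigl(\sigma_j-3\sigma_j\Re\eta_j+4\Sigma_j|\eta_j|^2\bigr),\qquad
B=\frac12\sum_j\bigl(2\sigma_j-3\sigma_jg_j+2\Sigma_jg_j^2\bigr).
\end{equation}
If $\Sigma_j\ge\frac9{16}\sigma_j$ for $j=1,2$, then $A>0$ and $B\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ab}, $2A=\sum(\sigma_j-\sigma_j\Re\eta_j+2\omega_0\Im\eta_j)$ and $2B=\sum\sigma_j(2-g_j)$. Pair the equations defining $h$ and $g$ with $\bar h$ and $g$, and take real parts. The antisymmetric part of $M_2$ drops out, leaving
\[
2\sum\Sigma_j|\eta_j|^2=\sum(\sigma_j\Re\eta_j+\omega_0\Im\eta_j),\qquad\sum\Sigma_jg_j^2=\sum\sigma_jg_j.
\]
This gives \eqref{eq:ABenergy}. If $\Sigma_j\ge\frac9{16}\sigma_j$, then $2A\ge\sum\sigma_j|1-\frac32\eta_j|^2$ and $B\ge\sum\sigma_j(1-\frac34g_j)^2$. Finally, $A=0$ would force $h=\frac23q^2$, and the imaginary part of the equation for $h$ would read $\frac23\omega_0=\omega_0$.
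\end{proof}

\subsection{Identical species}

Let $\sigma_1=\sigma_2$ and $W_1=W_2=W$. Assumption~\ref{ass:hopf} then holds, for every $\gamma>0$, exactly when $\hat W$ has a negative minimum over $k\ge1$ attained only at $k^*$. Put
\[
\iota=\frac{\hat W(2k^*)}{\hat W(k^*)}<1,\qquad\beta=\frac{1-2\iota}{2(1-\iota)},\qquad
y=\Bigl(\frac{\bar u\gamma\hat W(k^*)}{2\sigma_1(1-\iota)}\Bigr)^2,\qquad\iota_\pm=-1\pm\frac{\sqrt5}2.
\]
We write $\mathsf T$ for the case $B>A>0$ of stable travelling waves, and $\mathsf S$ for the case $A>|B|$ of stable standing waves.

\begin{proposition}[Phase diagram]\label{prop:diagram}
In this setting
\begin{equation}\label{eq:ABmatching}
\frac A{\sigma_1}=\frac12\left[\frac{\beta+2(1-\iota+2\iota^2)y}{1+(1-2\iota)^2y}+\frac{\beta+2(1-\iota)(1-2\iota)y}{1+(1+2\iota)^2y}\right],\qquad
\frac B{\sigma_1}=2\,\frac{\beta+4\iota^2y}{1+4\iota^2y}.
\end{equation}
There are positive finite thresholds, given by zeros of $A$, $A+B$ and $A-B$, such that:
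\begin{enumerate}[(i)]
\item If $\iota\le\iota_-$, then $\mathsf T$ holds for all $\gamma>0$.
\item If $\iota_-<\iota\le0$ or $\iota_+\le\iota\le\frac12$, then $\mathsf T$ holds for $\gamma<\gamma_1$ and $\mathsf S$ for $\gamma>\gamma_1$.
\item If $0<\iota<\iota_+$, there are $\gamma_1<\gamma_2$ such that $\mathsf S$ holds for $\gamma_1<\gamma<\gamma_2$, and $\mathsf T$ for $\gamma<\gamma_1$ and for $\gamma>\gamma_2$.
\item If $\frac12<\iota<1$, there are $\gamma^*<\gamma_0<\gamma_1$ such that $A+B$ has the sign of $\gamma-\gamma^*$ and $A$ has the sign of $\gamma-\gamma_0$. Moreover $\mathsf T$ holds for $\gamma_0<\gamma<\gamma_1$ and $\mathsf S$ for $\gamma>\gamma_1$.
\end{enumerate}
\end{proposition}

\begin{remark}
The number $\gamma^*$ in (iv) is the threshold of \cite[Corollary~5.13]{GN26}. For $\gamma^*<\gamma<\gamma_0$ the standing wave is stable among even solutions. Nevertheless, by Theorem~\ref{thm:local}(d), generic small solutions leave a fixed neighbourhood of the homogeneous state as soon as $\alpha>\alpha_*$.
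\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:diagram}]
By scaling we may take $\sigma_1=1$. With $s=1-\iota$, the matrix $M_2$ is $s$ plus a real antisymmetric matrix, and its eigenvalues are $s\pm i\iota\omega_0$. Hence, for a rational function $f$ and $e=(1,\pm1)^\top$, the number $\frac12e^\top f(M_2)e$ is the mean of $f$ over these eigenvalues. Thus
\[
a=1+i\omega_0-\frac12\sum_\pm\frac{(1+i\omega_0)(1+2i\omega_0)}{2s+i\omega_0(1\pm2\iota)},\qquad b=2-\frac{(1-i\omega_0)s}{s^2+\iota^2\omega_0^2}.
\]
Taking real parts and inserting $\omega_0^2=4s^2y$ gives \eqref{eq:ABmatching}. Over a common denominator,
\[
A-B=\frac{P(y)}{2(1-\iota)(1+4\iota^2y)(1+(1-2\iota)^2y)(1+(1+2\iota)^2y)},
\]
with the cubic polynomial $P$ of Appendix~\ref{app:cubic}.

If $\iota\le\frac12$, then $\beta\ge0$ and \eqref{eq:ABmatching} shows that $A,B>0$. Statements (i)--(iii) now follow from Lemma~\ref{lem:cubic}.

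Let $\frac12<\iota<1$, so that $\beta<0$. The three fractions in \eqref{eq:ABmatching} are strictly increasing in $y$. For the second one, note that its numerator is $\beta(1+4s^2y)$ and $4s^2<(1+2\iota)^2$. Both $A$ and $B$ are negative at $y=0$ and positive for large $y$. So they have unique zeros $y_A$ and $y_B=-\beta/(4\iota^2)$. With $d=1-2\iota\in(-1,0)$, substitution gives
\[
A(y_B)=\frac{2d^3}{(1-d-d^2)(1-5d+3d^2)}<0.
\]
Hence $y_B<y_A$, the unique zero of $A+B$ lies strictly between them, and $P<0$ on $[y_B,y_A]$. Both $P(0)$ and the leading coefficient of $P$ are positive. So $P$ has one negative root, one root in $(0,y_B)$ and one in $(y_A,\infty)$. This proves (iv).
\end{proof}

\subsection{Optimality of the constant \texorpdfstring{$7/16$}{7/16}}

\begin{proposition}\label{prop:sharp}
Let $W_j=-\sigma_j(\cos x+\iota\cos2x)$, so that $k^*=1$ and $\alpha_*=2$. In each of the following cases there are smooth antisymmetric cross-interactions for which \eqref{eq:nspecies} has a positive, non-constant travelling wave for all $\alpha<2$ close to $2$:
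\begin{enumerate}[(i)]
\item $n=3$, all $\sigma_j=1$, and any $\iota\in(\frac7{16},1)$;
\item $n=2$, $\sigma_1=1$, $\sigma_2>0$ small, and $\iota=\frac{15}{32}$.
\end{enumerate}
In particular, Theorem~\ref{thm:decay}(b) is false with any constant larger than $7/16$ in Assumption~\ref{ass:dominant}.
\end{proposition}

\begin{proof}
Put $s=1-\iota$.

(i) Take $W_{j,j+1}=-W_{j+1,j}=V$, with indices modulo $3$. The subspace $\rho_{j+1}(x)=\rho_j(x+2\pi/3)$ is invariant. On it the system is a scalar equation of the form \eqref{eq:fourier}, with
\[
M(k)=1+\bar u\alpha\hat W_1(k)+2i\bar u\hat V(k)\sin(2\pi k/3).
\]
Given $\omega>0$, choose $V$ with two harmonics so that $M(1)=-i\omega$ and $M(2)=s+i\omega/4$ at $\alpha=2$. The centre manifold is parametrised by $z=c(1)$. The computation in Proposition~\ref{prop:normal}, with $q=1$ and $z_2=0$, gives the cubic coefficient
\[
a=1+i\omega-\frac{(1+i\omega)(1+2i\omega)}{2s+\frac32i\omega},\qquad\lim_{\omega\to\infty}\Re a=\frac{16s}9-1<0.
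\]
Fix $\omega$ with $\Re a<0$. The reduced equation commutes with rotations of $z$, so $|z|$ obeys a scalar equation. For $\alpha<2$ close to $2$ it has an equilibrium $|z|^2\sim(\alpha/2-1)/\Re a$, which is the required wave.

(ii) Take $\gamma W=\frac12\cos x-\frac18\cos2x$. Assumption~\ref{ass:hopf} holds with $S=0$, $\omega_0=\frac14$ and $\Sigma_j=\frac{17}{32}\sigma_j$. As $\sigma_2\to0$, the equations for $h$ tend to the nonsingular system
\[
\bigl(\tfrac{17}{16}+\tfrac i4\bigr)h_1-\tfrac18h_2=1+\tfrac i4,\qquad\tfrac18h_1+\tfrac i4h_2=-\tfrac i4,
\]
which gives $h_1=(14+4i)/(17+3i)$. By \eqref{eq:ABenergy},
\[
2A\longrightarrow1-3\cdot\frac{250}{298}+\frac{17}8\cdot\frac{212}{298}=-\frac3{596}.
\]
So $A<0$ for small $\sigma_2$, and Proposition~\ref{prop:reduced}(i) yields travelling waves for $\mu<0$.
\end{proof}

\section{Exchange of stability and global dynamics}\label{sec:exchange}

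We can now assemble the main results. One further fact is needed: unstable waves attract only exceptional data. Its proof is the standard argument based on backward uniqueness; compare \cite[Chapters~6 and~7]{Hen81}.

\begin{lemma}\label{lem:meagre}
The initial data whose solutions converge to a given unstable wave form a meagre subset of $X$. The same holds for the homogeneous state when $\mu>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: The derivative of $\Phi_t$ has dense range.} Along a solution, the linearised equation has the form $\partial_tf=\sigma f''+\mathcal B(t)f$. Since $\rho$ and $\phi'$ are bounded and the derivatives of the kernels are finite measures, $\|\mathcal B(t)^*\psi\|_2\le C\|\psi'\|_2$. A solution of $\|\partial_s\psi-\sigma\psi''\|_2\le C\|\psi'\|_2$ that vanishes at one time vanishes at all earlier times \cite{LM60}. Applied to the time-reversed adjoint equation, this shows that the evolution operators $L(t,s)$ have dense range in the mean-zero subspace of $L^2$.

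For $\varepsilon>0$ the operator $L(t,t-\varepsilon)$ is bounded from this subspace to $X$. So the closure of $L(t,0)X$ in $X$ contains $L(t,t-\varepsilon)f$ for every $f\in X$. Letting $\varepsilon\to0$ shows that it contains $f$.

\emph{Step 2: A cone condition.} Let $T$ be the period, with $T=1$ for the homogeneous state, and let $v_0$ be a point of the orbit. The derivative of $\Phi_T$ at $v_0$ is compact. Split $X=X_u\oplus X_{cs}$ according to its spectrum outside and inside the closed unit disc, so that $X_u\ne\{0\}$, and use adapted norms. In a small ball about $v_0$, a nonzero difference $\zeta$ of two points with $\|\zeta_u\|\ge\|\zeta_{cs}\|$ keeps this property under $\Phi_T$ and grows geometrically. So any two points whose forward iterates stay in the ball satisfy $\|\zeta_u\|\le\|\zeta_{cs}\|$.

\emph{Step 3: Conclusion.} Cover the compact set of translates by finitely many such open balls. If a solution converges to a translate, its values at the times $jT$ lie in one of these balls for all $j\ge m$, for some $m$. For a fixed ball and a fixed $m$, the set of such data is nowhere dense. Otherwise, by continuity, $\Phi_{mT}$ would map all differences from some open set into the cone $\|\zeta_u\|\le\|\zeta_{cs}\|$. The range of its derivative would then lie in this cone, contradicting Step~1.
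\end{proof}

\begin{theorem}[First bifurcation and exchange of stability in the full space]\label{thm:local}
Let Assumption~\ref{ass:hopf} hold, let $A,B$ be given by \eqref{eq:ab}, and suppose $A(A+B)(A-B)\ne0$. There are $\varepsilon>0$ and a neighbourhood $\cU$ of $0$ in $X$ such that the following holds for $|\alpha-\alpha_*|<\varepsilon$.
\begin{enumerate}[(a)]
\item \emph{(Waves)} There are two travelling waves in $\cU$ if $(\alpha-\alpha_*)A>0$, and a standing wave if $(\alpha-\alpha_*)(A+B)>0$. Their profiles are given in Proposition~\ref{prop:reduced}(i).
\item \emph{(Exchange of stability)} The travelling waves are stable if $B>A>0$, and unstable otherwise. The standing wave is stable if $A>|B|$, and unstable otherwise.
\item \emph{(Completeness)} Every solution that remains in $\cU$ converges to $0$ or to one of these waves.
\item \emph{(Selection)} Let $\alpha>\alpha_*$. If $A>0$ and $A+B>0$, exactly one type of wave is stable. There is then an open neighbourhood $\cU_0$ of $0$, independent of $\alpha$, such that solutions starting in $\cU_0$ remain in $\cU$, and those converging to a stable wave form an open dense subset of $\cU_0$. If $A<0$ or $A+B<0$, the solution leaves $\cU$ for all initial data outside a meagre set.
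\end{enumerate}
\end{theorem}

\begin{proof}
Choose a ball $\cU$ on which the cut-off is inactive, so small that the points of $\cM_\alpha$ in $2\cU$ satisfy $|z|^2\le\delta$. Then take $\varepsilon$ small. Part (a) is Proposition~\ref{prop:reduced}(i). By \eqref{eq:tracking}, stability within $\cM_\alpha$ implies stability in $X$, and an unstable multiplier on $\cM_\alpha$ is also one of the full equation. This gives (b). Part (c) follows from \eqref{eq:tracking} and Proposition~\ref{prop:reduced}(iii).

If $A>0$ and $A+B>0$, Proposition~\ref{prop:reduced}(iv) shows that small solutions on $\cM_\alpha$ satisfy $|z(t)|^2\le\max\{|z(0)|^2,2\mu/c\}$. With \eqref{eq:tracking}, and after decreasing $\varepsilon$, this provides $\cU_0$. The basin of a stable wave is open. By (c) and Lemma~\ref{lem:meagre}, the data in $\cU_0$ outside these basins form a meagre set, so the basins are dense by Baire's theorem. If $A<0$ or $A+B<0$, every possible limit in (c) is unstable, and Lemma~\ref{lem:meagre} gives the last assertion.
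\end{proof}

\begin{theorem}[Global dynamics]\label{thm:global}
Consider \eqref{eq:system} under Assumption~\ref{ass:dominant}, with any $\gamma>0$ and any cross-interaction kernel such that $\hat W(k^*)\ne0$. Then Assumption~\ref{ass:hopf} holds, $A>0$ and $B\ge0$.
\begin{enumerate}[(a)]
\item For $0\le\alpha\le\alpha_*$, every solution starting in $\cP$ converges to the homogeneous state.
\item Let $A\ne B$. There is $\varepsilon>0$ such that, for $\alpha_*<\alpha<\alpha_*+\varepsilon$, every solution starting in $\cP$ converges to the homogeneous state or to one of the waves of Theorem~\ref{thm:local}. For an open dense set of data in $\cP$, the limit is a travelling wave if $B>A$ and the standing wave if $A>B$.
\end{enumerate}
\end{theorem}

\begin{proof}
At $\alpha_*$ the diagonal entries of $M(k)$ are $\sigma_j(1-\iota_j(k))$. They vanish for $k=k^*$ and are positive otherwise. Since $\hat W(k^*)\ne0$, Assumption~\ref{ass:hopf} holds with $S=0$. Moreover $\Sigma_j\ge\frac9{16}\sigma_j$, so $A>0$ and $B\ge0$ by Lemma~\ref{lem:positive}. Part (a) is Theorem~\ref{thm:decay}(b).

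For (b), let $\mathcal K$ be the compact set of Theorem~\ref{thm:decay} and $\cU_0$ the open set of Theorem~\ref{thm:local}(d). At $\alpha=\alpha_*$, each solution starting in $\mathcal K$ lies in $\cU_0$ at some time. By continuous dependence this persists for nearby data and nearby $\alpha$. By compactness there is $\varepsilon>0$ for which it holds on all of $\mathcal K$ whenever $|\alpha-\alpha_*|<\varepsilon$. Every solution starting in $\cP$ therefore enters $\mathcal K$, then $\cU_0$, and afterwards remains in $\cU$. It converges by Theorem~\ref{thm:local}(c). The basins of the stable waves are open, and their complement in $\cP$ is meagre by Lemma~\ref{lem:meagre}.
\end{proof}

\section{Applications}\label{sec:application}

We revisit the three examples of \cite[Section~7]{GN26} and add one with infinitely many attractive modes. Throughout, $\sigma_1=\sigma_2=1$ and $W_1=W_2=W$.

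\begin{example}[Kuramoto kernel]
Let $W=-\cos x$. Then $\alpha_*=2$, and \eqref{eq:ABmatching} gives
\[
A=\frac{2\gamma^2+8}{\gamma^2+16},\qquad B=1.
\]
Every solution converges to the homogeneous state for $0\le\alpha\le2$; the estimate of \cite[Proposition~3.1]{GN26} covers $\alpha<1$. For $\alpha$ slightly above $2$, an open dense set of data converges to a travelling wave if $\gamma<2\sqrt2$, and to the standing wave of \cite{GN26} if $\gamma>2\sqrt2$. In the first case that standing wave attracts only a meagre set.
\end{example}

\begin{example}[Two cosine modes]
Let $W=-\cos x-\iota\cos2x$ with $\iota<1$. All four cases of Proposition~\ref{prop:diagram} occur. For $\iota\le\frac7{16}$, Theorem~\ref{thm:global} makes the phase diagram a statement about all initial data. For $\iota>\frac12$ and $\gamma<\gamma_0$, travelling waves exist below the threshold, so global stability fails there. For $\frac7{16}<\iota\le\frac12$ the bifurcation is supercritical for every $\gamma$, but global stability up to $\alpha_*$ remains open for this particular family.
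\end{example}

\begin{example}[Top-hat kernel]
Let $W=(2R)^{-1}\mathbf 1_{|x|\le R}$ with $R<\pi/5$, and suppose that the minimiser $k^*$ of $\hat W$ is unique. As noted in \cite{GN26}, $\iota=\cos(k^*R)<\frac12$. So case (ii) or (iii) of Proposition~\ref{prop:diagram} applies. For $\gamma<\gamma_1$ the travelling waves are stable and the standing wave is not.
\end{example}

\begin{example}[Doi--Onsager kernel]
Let $W=|\sin x|$. Then $k^*=2$, $\alpha_*=3\pi/2$ and $\iota_j(2m)=3/(4m^2-1)$, while the odd modes vanish. Assumption~\ref{ass:dominant} holds and $\iota=\frac15$. By Theorem~\ref{thm:global} and Proposition~\ref{prop:diagram}(ii), generic solutions just beyond the threshold travel if $\gamma<\gamma_1$ and stand if $\gamma>\gamma_1$. With $n=1$, Theorem~\ref{thm:decay} also shows that the uniform state is the only stationary solution for $0\le\alpha\le\alpha_*$. This confirms the conjecture of \cite{MR26b} for this kernel, and likewise for every kernel satisfying Assumption~\ref{ass:dominant}.
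\end{example}

\appendix

\section{The sign of the selection polynomial}\label{app:cubic}

The numerator of $A-B$ in the proof of Proposition~\ref{prop:diagram} is $P(y)=P_0+P_1y+P_2y^2+P_3y^3$, where
\begin{align*}
P_0&=2\iota-1,&P_2&=2-8\iota+52\iota^2-128\iota^3-16\iota^4+96\iota^5,\\
P_1&=1-6\iota-8\iota^2+24\iota^3,&P_3&=32\iota^3(1-\iota)^2(4\iota^2+8\iota-1).
\end{align*}

\begin{lemma}\label{lem:cubic}
Let $\iota\le\frac12$. Then $P(y)<0$ for small $y>0$, and all positive roots of $P$ are simple. There is no positive root if $\iota\le\iota_-$, there are two if $0<\iota<\iota_+$, and there is exactly one otherwise.
\end{lemma}

\begin{proof}
We have $P_0<0$, except at $\iota=\frac12$, where $P_0=0$ and $P_1=-1$. The numbers $\iota_-<-2$ and $\iota_+<\frac18$ are the roots of $4\iota^2+8\iota-1$. So $P_3<0$ exactly when $\iota<\iota_-$ or $0<\iota<\iota_+$. We need three more facts.
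\begin{itemize}
\item $P_1<0$ for $\iota\le-\frac12$ and for $\frac14\le\iota\le\frac12$. Indeed, $P_1$ is increasing on the first interval and convex on the second, and its values at $-\frac12,\frac14,\frac12$ are $-1,-\frac58,-1$.
\item $P_2>0$ for $-\frac12\le\iota\le\frac14$. For $\iota\le0$, group it as $(2-8\iota)+\iota^2(52-16\iota^2)-\iota^3(128-96\iota^2)$. For $\iota\ge0$, group it as $(2-8\iota)+\iota^2(52-128\iota-16\iota^2)+96\iota^5$.
\item $P_2<0$ for $\iota\le-2$, since there $96|\iota|^5\ge384|\iota|^3$ exceeds the sum of the positive terms.
\end{itemize}
If $\iota\le\iota_-$, no coefficient is positive and there is no positive root. If $\iota_-<\iota\le0$ or $\iota_+\le\iota\le\frac12$, the leading nonzero coefficient is positive, and $P_1\ge0$ implies $P_2>0$. The coefficients then change sign exactly once, and Descartes' rule gives one simple positive root. If $0<\iota<\iota_+$, then $P_0<0$ and $P_3<0$, while
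\[
P(1)=(2-12\iota)+\iota^2(44-104\iota-16\iota^2)+96\iota^5+P_3>\tfrac12-\tfrac1{16}>0.
\]
So $P$ has a root in each of $(-\infty,0)$, $(0,1)$ and $(1,\infty)$.
\end{proof}

\end{document}
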